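\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\Hcal}{\mathscr{H}}
\newcommand{\Vcal}{\mathscr{V}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}

\begin{document}
\title[Linear and monomial injections]{Linear and monomial injections on products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasten proved that certain functions $P(q_1)^n+\gamma P(q_2)^n$ with $n\ge 9$, on the square of an affine elliptic curve over a number field, are injective on rational points outside a finite set. We extend this to every $n\ge 1$ and determine exactly which $\gamma$ are allowed. For all but $O(B^\epsilon)$ integers $|\gamma|\le B$, the exceptional set is empty. In any dimension, almost every linear form is injective on the rational points of an affine variety that is quasi-finite over an abelian variety. Finally, we show that $x$ is injective modulo cubes on the infinite set $C_0(\Q)$ of rational solutions of $x^3+2y^3+5=2xy$. This gives explicit injections $C_0(\Q)\times C_0(\Q)\to\Q$ and $\Q\times C_0(\Q)\to\Q$.
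\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Friedman asked whether a polynomial can induce an injection $\Q\times\Q\to\Q$, and Zagier proposed $x_1^7+3x_2^7$ as a candidate; see \cite{Cornelissen}. Pasten \cite[Theorem 1.1]{Pasten} proved an analogue in which the two variables run over an elliptic curve. His theorem requires an exponent $n\ge 9$ and a field without non-trivial $n$-th roots of unity, and it leaves an unspecified finite set of exceptional points. We first remove both hypotheses, and we remove the exceptional set for almost every integer coefficient.

\begin{theorem}\label{ThmIntro}
Let $k$ be a number field and let $C\subseteq\A^2_k$ be the curve $y^2=x^3+ax+b$, where $a,b\in k$ and $4a^3+27b^2\ne0$. Put $w=4$ if $b=0$, $w=6$ if $a=0$, and $w=2$ otherwise. Let $P=\alpha x+\beta y$ with $\alpha,\beta\in k^\times$, let $n\ge 1$ be any integer, and set
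$$
f_\gamma(q_1,q_2)=P(q_1)^n+\gamma P(q_2)^n,\qquad
\Xi_n=\begin{cases}\{0,1,-1\}&\text{if } n\ge3,\\ \{0\}\cup\{\gamma\in k:\gamma^w=1\}&\text{if } n\le 2.\end{cases}
$$
There is a non-empty open set $U\subseteq C$ defined over $k$ such that $P^n$ is injective on $U(k)$. For every such $U$ the following hold.
\begin{itemize}
\item[(i)] If $\gamma\in k-\Xi_n$, then $f_\gamma$ is injective on $U(k)\times U(k)$ away from finitely many points.
\item[(ii)] If $C(k)$ is infinite, the conclusion of (i) fails for every $\gamma\in\Xi_n$.
\item[(iii)] Let $\epsilon>0$. For all but $O(B^\epsilon)$ integers $\gamma$ with $|\gamma|\le B$, the function $f_\gamma$ is injective on the whole of $U(k)\times U(k)$.
\end{itemize}
\end{theorem}

Implied constants may depend on all the data except $B\ge1$. If $k$ has no non-trivial $n$-th root of unity, then $P^n$ is injective on $U(k)$ exactly when $P$ is. Thus Theorem \ref{ThmIntro} contains Pasten's theorem.

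Injections of degree one exist in every dimension, and there is no need to shrink the variety.

\begin{theorem}\label{ThmLinear}
Let $k$ be a number field and let $X\subseteq\A^N_k$ be a locally closed subvariety which admits a quasi-finite $k$-morphism to an abelian variety. Let $\epsilon>0$. For all but $O(B^{N-1+\epsilon})$ vectors $(a_1,\dots,a_N)\in\Z^N$ with $\max|a_i|\le B$, the linear form $a_1x_1+\dots+a_Nx_N$ is injective on $X(k)$.
\end{theorem}

This applies to every power $C^m\subseteq \A^{2m}_k$, and to every affine open subset of an abelian variety in any affine embedding. The exponent $N-1$ cannot be lowered: when $k=\Q$, the difference of any two rational points is killed by $\gg B^{N-1}$ of the forms.

These theorems rest on Faltings' work and do not exhibit a particular injective function. The next one is explicit and uses no Diophantine approximation. It also allows one of the two elliptic curves to be replaced by the affine line.

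\begin{theorem}\label{ThmExplicit}
Let $C_0\subseteq\A^2_\Q$ be the genus one curve
$$
x^3+2y^3+5=2xy.
$$
The set $C_0(\Q)$ is infinite, and the coordinate $x$ induces an injection $C_0(\Q)\to\Q^\times/\Q^{\times3}$. Consequently, the following maps are injective:
\begin{align*}
C_0(\Q)\times C_0(\Q)&\to\Q, & ((x_1,y_1),(x_2,y_2))&\mapsto x_1x_2^3,\\
\Q\times C_0(\Q)&\to\Q, & (t,(x,y))&\mapsto x\,(t^3+2)^3.
\end{align*}
\end{theorem}

The three theorems are unconditional. Our methods do not replace both elliptic curves by lines, and they do not decide Zagier's example. For two lines we only record the following conditional consequence of a theorem of Bresciani \cite{Bresciani}.

\begin{proposition}\label{PropBL}
Assume the weak Bombieri--Lang conjecture: over a field finitely generated over $\Q$, the rational points of a positive-dimensional variety of general type are not Zariski dense. Let $n\ge9$ and let $k$ be a number field with no non-trivial $n$-th root of unity. Then $x_1^n+\gamma x_2^n$ is injective on $k\times k$ for infinitely many classes $\gamma\in k^\times/k^{\times n}$.
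\end{proposition}

\subsection{Previous work}
Cornelissen \cite{Cornelissen} deduced a positive answer to Friedman's question from the four-term $abc$ conjecture, and Poonen \cite{Poonen} deduced one from the Bombieri--Lang conjecture for surfaces. A proof of the Bombieri--Lang conjecture was announced by Alp\"oge in December 2026, and one is claimed in the preprint \cite{OpenAI}. We have not verified these claims and do not use them. Granting them, Proposition \ref{PropBL} becomes unconditional, and Poonen's theorem provides some injective regular function on every affine variety over a number field. His construction has large degree, and its coefficients are chosen to avoid an unknown finite set of points. It therefore does not give Theorems \ref{ThmIntro}, \ref{ThmLinear} or \ref{ThmExplicit}.

For Theorem \ref{ThmIntro}(i) we follow Pasten in using Faltings' theorem to pass to a functional equation. His bound $n\ge9$ comes from Hayman's theorem on Fermat surfaces. We avoid it by applying directly to the four-term equation the comparison of Laurent coefficients that he uses for two terms.

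Theorems \ref{ThmIntro}(iii) and \ref{ThmLinear} follow from a bound for the number of integer values of a function (Theorem \ref{ThmSparse}). Values of rational functions at rational points, including on abelian varieties, are studied by Corvaja and Zannier \cite{CZ}. The idea of playing uniform Mordell--Lang against additive structure appears in work of Garcia-Fritz and Pasten \cite{GFP}, of Harrison, Mudgal and Schmidt \cite{HMS}, and of Choi \cite{Choi}. In particular, the sumset estimate in \cite[Theorem 2.1]{HMS} gives our bound for functions on an elliptic curve. Those three works concern finite maps or correspondences. We need functions with fibres of any dimension, and a bound that is uniform in a linear system.

The proof of Theorem \ref{ThmExplicit} is a cubic, elliptic version of the residue symbol method used by Cohn \cite{Cohn} and Ribenboim \cite{Ribenboim} for squares and square classes of Fibonacci numbers.

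\section{A functional equation on elliptic curves}\label{SecFunctional}

Let $E$ be the complex elliptic curve $y^2=x^3+ax+b$, with neutral element $0_E$. Let $\xi:\C\to E$ be its uniformization by $(\wp,\wp'/2)$, with period lattice $\Lambda$. With $w$ as in Theorem \ref{ThmIntro}, we have $\{u\in\C: u\Lambda=\Lambda\}=\mu_w$, and $u\in\mu_w$ acts on $E$ by $[u](x,y)=(u^{-2}x,u^{-3}y)$. Fix $n\ge 1$ and $P=\alpha x+\beta y$ with $\alpha,\beta\in\C^\times$.

An \emph{affine map of slope $\lambda$} is a map $h:\C\to E$ of the form $h(z)=\xi(\lambda z+c)$ which is not identically $0_E$. We allow $\lambda=0$.

\begin{lemma}\label{LemmaPoles}
Let $h_j$ be finitely many affine maps, of slopes $\lambda_j$, and suppose that $\sum_j c_j(P\circ h_j)^n=0$ with $c_j\in\C$. For $z_0\in\C$ put $J(z_0)=\{j:h_j(z_0)=0_E\}$. Then
\begin{equation}\label{EqPoles}
\sum_{j\in J(z_0)}c_j\lambda_j^{\,i-3n}=0\qquad\text{for }0\le i\le\min(n,3).
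\end{equation}
If there are at most $\min(n,3)+1$ distinct maps among the $h_j$ with $j\in J(z_0)$, then each of these maps $h$ satisfies $\sum_{j:\,h_j=h}c_j=0$.
\end{lemma}

\begin{proof}
Put $\kappa=\alpha/\beta\neq 0$. Since $\wp(z)=z^{-2}+O(z^2)$, we have
$$
P(\xi(z))^n=(-\beta)^nz^{-3n}\big((1-\kappa z)^n+O(z^4)\big).
$$
For $0\le i\le\min(n,3)$ the coefficient of $z^{i-3n}$ is non-zero, and $i-3n<0$. If $j\in J(z_0)$, then $\lambda_j\ne0$ and $h_j(z)=\xi(\lambda_j(z-z_0))$. If $j\notin J(z_0)$, then $P\circ h_j$ is holomorphic at $z_0$. Comparing polar parts at $z_0$ gives \eqref{EqPoles}. Distinct affine maps with value $0_E$ at $z_0$ have distinct non-zero slopes, so the last assertion follows from the Vandermonde determinant.
\end{proof}

In particular, if $(P\circ h_0)^n=(P\circ h_1)^n$ for two affine maps which are not both constant, then $h_0=h_1$. For four terms we have the following.

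\begin{theorem}\label{ThmFunctional}
Let $\gamma\in\C-\{0,1,-1\}$, and if $n\le2$ assume also that $\gamma^w\ne1$. Let $h_0,h_1,h_2,h_3$ be affine maps, not all constant, such that
$$
(P\circ h_0)^n+\gamma(P\circ h_1)^n=(P\circ h_2)^n+\gamma(P\circ h_3)^n.
$$
Then $h_0=h_2$ or $h_1=h_3$.
\end{theorem}

\begin{proof}
Suppose that $h_0\ne h_2$ and $h_1\ne h_3$. The numbers $(c_0,c_1,c_2,c_3)=(1,\gamma,-1,-\gamma)$ are distinct, and the only non-empty sets of indices over which they sum to zero are $\{0,2\}$, $\{1,3\}$ and $\{0,1,2,3\}$. By Lemma \ref{LemmaPoles}, every non-empty $J(z)$ therefore indexes at least $\min(n,3)+2$ distinct maps. Some $J(z)$ is non-empty, since some $h_j$ is non-constant. This is a contradiction if $n\ge3$.

Let $n\le 2$, so that every non-empty $J(z)$ omits at most one index. We claim that all these sets are equal. For non-constant $h_j$ put $e_j=c_j(\lambda_j^{-3n},\lambda_j^{1-3n})\ne(0,0)$. These vectors sum to zero over each $J(z)$. If one set is $\{0,1,2,3\}$ and another omits just $j$, then $e_j=0$, which is false. If two sets omit just $i$ and just $j$, with $i\ne j$, then $e_i=e_j$. This gives $\lambda_i=\lambda_j$ and then $c_i=c_j$, which is also false. The claim follows.

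Thus the non-constant $h_j$ all have the same fibre over $0_E$. After an affine change of the variable $z$, this fibre is $\Lambda$. Each non-constant $h_j$ is then $\xi(\lambda_jz)$ with $\lambda_j\in\mu_w$. At least three of these slopes are distinct, so $w\in\{4,6\}$.

\emph{The case $n=2$.} The four slopes are distinct elements of $\mu_w$, and \eqref{EqPoles} gives $\sum_j c_j\lambda_j^{-m}=0$ for $m=4,5,6$. Put $v_j=\lambda_j^{-1}$ if $w=4$, and $v_j=\lambda_j$ if $w=6$. In both cases
$$
v_0-v_2=\gamma(v_3-v_1),\qquad v_0^2-v_2^2=\gamma(v_3^2-v_1^2).
$$
Hence $v_0+v_2=v_1+v_3$. Two different chords of the unit circle with the same midpoint are diameters. So $v_2=-v_0$, $v_1=-v_3$ and $\gamma=v_0/v_3\in\mu_w$, a contradiction.

\emph{The case $n=1$.} Put $u_j=\lambda_j^{-1}$ if $h_j$ is non-constant, and $u_j=0$ otherwise. At most one $h_j$ is constant, so $u_0\ne u_2$ and $u_1\ne u_3$. Writing $p(u)=(u^2,u^3)$, we obtain from \eqref{EqPoles} that
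$$
p(u_0)-p(u_2)=\gamma\,\big(p(u_3)-p(u_1)\big)\ne(0,0).
$$
Up to sign, the differences $p(u)-p(u')$ with $u\ne u'$ in $\mu_w\cup\{0\}$ are
$$
\begin{array}{lll}
w=4:& (0,2),\ (0,2i),\ (2,\pm1\pm i),\ (1,\eta), &\text{with }\eta\in\mu_4;\\[2pt]
w=6:& (0,2),\ (\eta\sqrt{-3},0),\ (\eta\sqrt{-3},2),\ (\eta,1), &\text{with }\eta\in\mu_6.
\end{array}
$$
In each list, any two proportional vectors have ratio in $\mu_w$. Hence $\gamma\in\mu_w$, a contradiction.
\end{proof}

\section{Arithmetic results}\label{SecArithmetic}

Fix a number field $k\subseteq\C$. Geometric statements refer to varieties over $\C$, and a \emph{coset} is a translate of an abelian subvariety. We use Faltings' theorem \cite{Faltings} in the following form: \emph{if $A$ is an abelian variety over $k$, then the Zariski closure of any subset of $A(k)$ is a finite union of cosets.}

The next lemma is a known uniform version; see \cite{Scanlon}, and \cite{Remond} for explicit bounds. We include a short proof.

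\begin{lemma}\label{LemmaUniform}
Let $A$ be an abelian variety over $k$ and let $\Lcal$ be a line bundle on $A_\C$. There are an integer $M$ and a finite set $\Hcal$ of abelian subvarieties of $A_\C$ with the following property. If $Z$ is the zero set of a global section of $\Lcal$, then $Z\cap A(k)$ is covered by at most $M$ translates of members of $\Hcal$, each contained in $Z$.
\end{lemma}

\begin{proof}
A point $g$ defines, up to a non-zero scalar, an evaluation functional $\mathrm{ev}_g$ on $H^0(\Lcal)$. For $0\le s\le\dim H^0(\Lcal)$, let $Y_s\subseteq A^{s+1}$ be the closed set of tuples whose functionals are linearly dependent. By Faltings' theorem, $Y_s\cap A(k)^{s+1}$ is covered by finitely many cosets $W\subseteq Y_s$. For each $W$, the non-empty fibres of the projection $W\to A^s$ to the first $s$ factors are translates of one closed subgroup of $A$. Let $\Hcal$ consist of the identity components of these subgroups, and let $M$ be their total number of components, as $s$ and $W$ vary.

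Given $Z$, choose $g_1,\dots,g_s\in Z\cap A(k)$ whose functionals form a basis for the span of $\{\mathrm{ev}_g: g\in Z\cap A(k)\}$. The fibre of $Y_s$ over $(g_1,\dots,g_s)$ consists of those $g$ for which $\mathrm{ev}_g$ is in this span. It contains $Z\cap A(k)$ and is contained in $Z$. The fibres of the cosets $W$ give the required cover.
\end{proof}

The following is the tool that removes the exceptional sets.

\begin{theorem}\label{ThmSparse}
Let $X$ be a variety over $k$ with a quasi-finite $k$-morphism $\pi:X\to A$ to an abelian variety. Let $\Vcal$ be a finite-dimensional vector space of regular functions on $X_\C$. For every $\epsilon>0$ there is a constant $c$ such that
$$
\#\big(\psi(X(k))\cap\Z\cap[-B,B]\big)\le cB^\epsilon\qquad\text{for all }\psi\in\Vcal\text{ and all }B\ge1.
$$
\end{theorem}

We first prove a version for multivalued functions on $A$. Fix a line bundle $\Lcal$ on $A_\C$, and consider polynomials
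$$
\Phi(g,T)=F_e(g)T^e+\dots+F_0(g),\qquad F_i\in H^0(\Lcal).
$$
For a coset $Y\subseteq A_\C$, let $S(Y,\Phi,B)$ be the set of integers $t$ with $|t|\le B$ for which some $g\in Y\cap A(k)$ satisfies $F_e(g)\ne0$ and $\Phi(g,t)=0$. We call such a point $g$ a \emph{witness} for $t$.

\begin{proposition}\label{PropSparse}
Let $H\subseteq A_\C$ be an abelian subvariety, let $e\ge0$ and let $\epsilon>0$. Then $\#S(Y,\Phi,B)=O(B^\epsilon)$, uniformly over all translates $Y$ of $H$ and all $F_0,\dots,F_e\in H^0(\Lcal)$.
\end{proposition}

\begin{proof}
We use induction on $\dim H$ and, for fixed $H$, on $e$. If $H=0$ or $e=0$, the set has at most $e$ elements. Let $\dim H>0$ and $e>0$. All implied constants below are independent of $Y$, $\Phi$ and $B$.

Suppose that $\Phi(\cdot,t_0)$ vanishes identically on $Y$ for some $t_0\in\C$. The quotient $\Phi_1$ of $\Phi$ on division by $T-t_0$ has coefficients in $H^0(\Lcal)$ and leading coefficient $F_e$, and $S(Y,\Phi,B)\subseteq\{t_0\}\cup S(Y,\Phi_1,B)$. The induction on $e$ then applies. We may therefore assume that
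\begin{equation}\label{EqNoConstant}
\text{there is no $t_0\in\C$ for which $\Phi(\cdot,t_0)$ vanishes identically on $Y$.}
\end{equation}

\emph{Step 1: many tuples with the same sum.} Assume that $S=S(Y,\Phi,B)$ is non-empty, and choose a witness $g(t)$ for each $t\in S$. Fix an integer $r\ge2$ and a real number $\eta>0$. By the pigeonhole principle, there is an integer $s$ such that the set $\Sigma=\{(t_1,\dots,t_r)\in S^r: t_1+\dots+t_r=s\}$ satisfies
\begin{equation}\label{EqLower}
\#\Sigma\ge(\#S)^r/(3rB).
\end{equation}
Consider
$$
R(g_1,\dots,g_r)=\prod_{j=1}^rF_e(g_j)^{e^{r-1}}\prod_{\tau_1,\dots,\tau_r}(\tau_1+\dots+\tau_r-s),
$$
where $\tau_j$ runs over the $e$ roots of $\Phi(g_j,T)$. By the theorem on symmetric functions, $R$ is a polynomial in the $F_i(g_j)$, homogeneous of degree $e^{r-1}$ for each $j$. So it is a section of a line bundle on $A^r$ depending only on $\Lcal$, $e$ and $r$. It vanishes at the witness tuple $(g(t_1),\dots,g(t_r))$ of every element of $\Sigma$.

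Apply Lemma \ref{LemmaUniform} to $R$ and intersect the resulting cosets with $Y^r$. We find that these witness tuples are covered by $O(1)$ cosets $W\subseteq Y^r$ on which $R$ vanishes. Each $W$ is a translate of an abelian subvariety from a finite list that is independent of $Y$, $\Phi$, $B$ and $s$.

Fix one such $W$ containing a witness tuple. Let $p_j:W\to Y$ be the projections and put $Y_j=p_j(W)$. Then $F_e$ does not vanish identically on $Y_j$. Call an index $j$ \emph{small} if $Y_j\ne Y$. Call two indices $i\ne j$ \emph{linked} if $(p_i,p_j):W\to Y_i\times Y_j$ is not surjective.

\emph{Step 2: an index that is not small is linked to another index.} Since $R$ vanishes on $W$, the monic polynomials $\Phi(p_l(\cdot),T)/F_e(p_l(\cdot))$ over $\C(W)$ have roots $\tau_l$, in a finite extension of $\C(W)$, with
$$
\tau_1+\dots+\tau_r=s.
$$
Let $W'$ be the normalization of $W$ in this extension. Suppose that $j$ is not small. By \eqref{EqNoConstant}, $\tau_j$ is non-constant, so it has a pole along a prime divisor $D'$ of the normal projective variety $W'$. As the sum is constant, some $\tau_i$ with $i\ne j$ also has a pole along $D'$.

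Each $\tau_l$ is integral over the local ring of $W$ at any point where $F_e\circ p_l\ne0$. Hence the image of $D'$, which is a divisor of $W$, lies in the set $F_e\circ p_i=F_e\circ p_j=0$. If $(p_i,p_j)$ were surjective, all its fibres would have the same dimension, and this set would be empty or of codimension two. So $i$ and $j$ are linked.

\emph{Step 3: counting.} We count the elements of $\Sigma$ whose witness tuple lies in $W$. If $j$ is small, then $t_j\in S(Y_j,\Phi,B)$, and the induction on dimension leaves $O(B^\eta)$ possibilities for $t_j$.

If $i$ and $j$ are linked, the fibres of $(p_i,p_j)(W)\to Y_i$ have dimension less than $\dim H$, and they are translates of a closed subgroup from a fixed finite list. Once $t_i$ is chosen, the point $g(t_i)$ is determined, and $g(t_j)$ lies in one of $O(1)$ cosets of smaller dimension. By induction there are again $O(B^\eta)$ possibilities for $t_j$.

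Take a spanning forest of the graph of linked pairs. In each tree with at least two vertices, choose the smaller class of a proper two-colouring, and let $I$ be the union of these classes. Then $\#I\le r/2$. By Step 2, every index outside $I$ is small or is linked to an element of $I$. Choosing first the $t_i$ with $i\in I$, and summing over $W$, we obtain
$$
\#\Sigma=O\big((\#S)^{r/2}B^{r\eta}\big).
$$
Together with \eqref{EqLower} this gives $\#S=O(B^{2/r+2\eta})$. It remains to take $r\ge4/\epsilon$ and $\eta=\epsilon/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSparse}]
Let $\psi_1,\dots,\psi_m$ be a basis of $\Vcal$, and let $V\subseteq X_\C$ be irreducible and locally closed. By noetherian induction, it suffices to prove the bound for the points of $X(k)$ in some dense open subset of $V$.

Since $\pi$ is quasi-finite, there is a dense affine open subset $V'$ of $\overline{\pi(V)}$ such that $V^\circ=V\cap\pi^{-1}(V')$ is finite over $V'$ and $\mathcal O(V^\circ)$ is free over $\mathcal O(V')$, say of rank $e$. The characteristic polynomial of multiplication by $\sum a_i\psi_i$ is a monic element of $\mathcal O(V')[a_1,\dots,a_m][T]$. After shrinking $V'$, its finitely many coefficients in $\mathcal O(V')$ can be written as quotients of sections of one line bundle $\Lcal$ on $A_\C$, with a common denominator $F_e$ that has no zero on $V'$.

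For each $\psi\in\Vcal$, clearing this denominator gives a polynomial $\Phi_\psi$ with coefficients in $H^0(\Lcal)$ and leading coefficient $F_e$. By the Cayley--Hamilton theorem, $\Phi_\psi(\pi(q),\psi(q))=0$ for all $q\in V^\circ$. The integers to be counted thus lie in $S(A_\C,\Phi_\psi,B)$, and Proposition \ref{PropSparse} applies.
\end{proof}

\section{Cube classes on a plane cubic}\label{SecCubic}

This section is independent of the previous two. We use the standard theory of reduction and of descent by isogeny \cite[Chapters VII and X]{Silverman}. Let $\omega$ be a primitive cube root of unity, and consider the plane cubics
\begin{gather*}
D:\ x^3+2y^3+5z^3=2xyz,\qquad E:\ x^3+y^3+10z^3=2xyz,\\
E':\ 4t_1t_2t_3=5(t_1+t_2+t_3)^3.
\end{gather*}
The Jacobian criterion shows that all three are smooth modulo every prime other than $2$, $5$ and $131$, in particular modulo $3$. We take the flex $(1:-1:0)$ as the origin of $E$ and of $E'$. On $E$, negation exchanges $x$ and $y$, and $E[3]$ consists of the nine flexes $xyz=0$. The automorphism
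$$
\tau(x:y:z)=(\omega x:\omega^2y:z)
$$
acts without fixed points on $D$ and $E$. On $E$ it is translation by $T=(1:-\omega:0)$, and the points of $E$ with $z=0$ are $0_E$, $T$ and $-T$.

For a point $(x:y:z)$ of $D$ or $E$, let $t_1,t_2,t_3$ be the three terms on the left of its equation, and let $s=xyz$. Then $t_1+t_2+t_3=2s$ and $t_1t_2t_3=10s^3$, so $\phi(x:y:z)=(t_1:t_2:t_3)$ lies on $E'$. Following the classical formulas of Sylvester and Desboves, put
\begin{gather*}
N=t_1^2+t_2^2+t_3^2-t_1t_2-t_2t_3-t_3t_1,\qquad Z=sN,\\
X=t_1^2t_2+t_2^2t_3+t_3^2t_1-3t_1t_2t_3,\qquad Y=t_1t_2^2+t_2t_3^2+t_3t_1^2-3t_1t_2t_3.
\end{gather*}
Since $2Z=t_1^3+t_2^3+t_3^3-3t_1t_2t_3$, expansion gives
\begin{align}
2Z+3X+3Y&=(t_1+t_2+t_3)^3-27t_1t_2t_3=-262s^3,\label{EqSyl}\\
2Z+3\omega^jX+3\omega^{2j}Y&=(t_1+\omega^jt_2+\omega^{2j}t_3)^3\qquad(j=1,2).\notag
\end{align}
The product of these three identities is $8Z^3+27X^3+27Y^3-54XYZ=-262Z^3$, that is, $X^3+Y^3+10Z^3=2XYZ$. The identities also show that $X,Y,Z$, viewed as cubic forms in the $t_i$, have no common zero on $E'$. So they define a morphism $\phi':E'\to E$.

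Both $\phi:E\to E'$ and $\phi'$ have degree $3$ and preserve the origins. Their kernels are
$$
\ker\phi=\langle T\rangle\simeq\mu_3,\qquad \ker\phi'=\{(1:-1:0),(0:1:-1),(1:0:-1)\}\simeq\Z/3\Z.
$$
Write $\nu=\phi'\circ\phi=(X:Y:Z)$, on $D$ as well as on $E$. On $E$, the isogeny $\nu$ has degree $9$, kills $E[3]$ and is defined over $\Q$. Hence it is $[\pm3]$. The point $q_0=(1:1:-1)$ lies on $D$, and
$$
Q_0=\nu(q_0)=(37:79:-43)\in E(\Q).
$$

\begin{lemma}\label{LemmaRank}
The group $E(\F_3)$ has order $6$, and $E(\Q)$ is infinite cyclic.
\end{lemma}

\begin{proof}
The $\F_3$-points are the solutions of $x+y+z+xyz=0$. Three have $xyz=0$ and three have $xyz\ne0$. The torsion of $E(\Q)$ injects into $E(\F_3)$. There is no rational point of order $3$ because $10$ is not a cube, and none of order $2$ because $u^3-u^2+5$ has no rational root. Thus $E(\Q)$ is torsion-free. As $Q_0\ne0_E$, it suffices to show that $E(\Q)/3E(\Q)$ has order at most $3$.

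Let $R\in E(\Q)$. The points of $\phi'^{-1}(R)$ generate a cyclic extension $L/\Q$ of degree $1$ or $3$. It is unramified at each prime $p\notin\{2,5,131\}$, since $E'$ has good reduction there and the three points of $\ker\phi'$ remain distinct modulo $p$. The primes $2$, $5$ and $131$ are congruent to $2$ modulo $3$, so they cannot ramify in a cyclic cubic field. Hence $L=\Q$, and $\phi'(E'(\Q))=E(\Q)$.

Next, $E'(\Q)/\phi(E(\Q))$ embeds in $H^1(\Q,\mu_3)=\Q^\times/\Q^{\times3}$. Write a point of $E'(\Q)$ with coprime integer coordinates $t_i$. If a prime $p\nmid10$ divided two of them, it would divide their sum and hence all three. So every non-zero $t_i$ is a cube times powers of $2$ and $5$. The preimages of the point under $\phi$ are then defined over $\Q(\omega,\sqrt[3]2,\sqrt[3]5)$, and its class lies in the subgroup generated by $2$ and $5$. Thus $E'(\Q)/\phi(E(\Q))$ has order dividing $9$.

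Finally, $(0:1:-1)\notin\phi(E(\Q))$ because $10$ is not a cube. Therefore
$$
E(\Q)/3E(\Q)\simeq E'(\Q)/\big(\phi(E(\Q))+\ker\phi'\big)
$$
has order at most $3$.
\end{proof}

Let $\theta=\sqrt[3]2$ and $K=\Q(\omega,\theta)$. The isomorphism
$$
\iota:D\to E,\qquad \iota(x:y:z)=(x:\theta y:\theta^{-1}z)
$$
remains an isomorphism modulo each odd prime of $K$. It commutes with $\tau$ and preserves the $t_i$, so $\nu=[\pm3]\circ\iota$ on $D$. Its Galois conjugates are the maps $\tau^j\circ\iota$, which differ from $\iota$ by translations. Hence $\iota(q)-\iota(q_0)$ is rational if and only if $q$ is rational, and
\begin{equation}\label{EqTorsor}
\iota(D(\Q))=\iota(q_0)+E(\Q),\qquad \nu(D(\Q))=Q_0+3E(\Q).
\end{equation}
No point of $D(\Q)$ has $xyz=0$, since $2$, $5$ and $5/2$ are not cubes. So $0_E\notin\nu(D(\Q))$. We may therefore fix a generator $Q$ of $E(\Q)$ with $Q_0=mQ$ and $m\equiv1\pmod 3$.

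\begin{lemma}\label{LemmaPrime}
For every integer $j\ge0$ there is a prime $p\equiv4$ or $7\pmod9$ such that $3^jQ$ is congruent to $T$ or $-T$ modulo each prime of $K$ above $p$.
\end{lemma}

\begin{proof}
Modulo $3$, the point $Q_0$ is $(1:1:-1)$, which has order $2$ in the group $E(\F_3)$ of order $6$. So $m$ is odd, $m\equiv 1\pmod 6$, and every point $3^iQ$ with $i\ge0$ reduces to $(1:1:-1)$. By \eqref{EqTorsor}, $Q=\nu(q_1)$ for a point $q_1\in D(\Q)$ with $\iota(q_1)-\iota(q_0)=\pm\frac{m-1}{3}Q$. Since $(m-1)/3$ is even, $q_1\equiv q_0\pmod3$.

Let $r=q_1\in D(\Q)$ if $j=0$, and let $r=3^{j-1}Q\in E(\Q)$ if $j\ge1$. Then $\nu(r)=\pm3^jQ$, and $r$ has coprime integer coordinates $(x,y,z)\equiv(1,1,-1)\pmod3$. Modulo $9$, the triple $(t_1,t_2,t_3)$ is $(1,2,-5)$ in the first case and $(1,1,-1)$ in the second. Hence
$$
N=(t_1-t_3)^2-(t_1-t_3)(t_2-t_3)+(t_2-t_3)^2
$$
is a positive integer congruent to $7$ or $4$ modulo $9$.

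No prime $\ell$ divides all the $t_i$. Indeed, as $x,y,z$ are coprime, such an $\ell$ would divide one of the three coefficients on the left of the equation. It would divide only that coefficient, and only once. It would then divide the other two coordinates but not the remaining one. Exactly one term of the equation would fail to be divisible by $\ell^2$, which is impossible.

Suppose that a prime $\ell\equiv2\pmod3$ divides $N$. Then $t_1\equiv t_2\equiv t_3\pmod\ell$. With $u=t_1-t_3$ and $v=t_2-t_3$, equation \eqref{EqSyl} gives
$$
-262s^3=9t_3(u+v)^2-27t_3uv+(u+v)^3\equiv0\pmod{\ell^2}.
$$
As $262$ is squarefree, $\ell\mid s$. So $\ell$ divides one of the $t_i$, hence all of them, a contradiction.

All prime factors of $N$ are thus congruent to $1$ modulo $3$. Since $N\not\equiv1\pmod9$, one of them, say $p$, is congruent to $4$ or $7$ modulo $9$. If $p\mid s$, then modulo $p$ the $t_i$ are $0,t,-t$ in some order and $N\equiv3t^2$, so that $p$ divides all the $t_i$. Hence $p\nmid s$. Now $Z\equiv0\pmod p$, while $X+Y\not\equiv0\pmod p$ by \eqref{EqSyl}. So $\nu(r)$ reduces to a point with third coordinate zero other than $0_E$, that is, to $\pm T$.
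\end{proof}

\begin{theorem}\label{ThmCubes}
The function $x/z$ induces an injection $D(\Q)\to\Q^\times/\Q^{\times3}$.
\end{theorem}

\begin{proof}
Let $q\ne q'$ be points of $D(\Q)$. By \eqref{EqTorsor}, $\iota(q')-\iota(q)=3^jlQ$ with $j\ge0$ and $3\nmid l$. Take $p$ from Lemma \ref{LemmaPrime} and a prime $\mathfrak p$ of $K$ above it. The reduction is good, as $p\equiv1\pmod3$. We have $\iota(q')\equiv\iota(q)\pm T$, and so
$$
q'\equiv\tau^{\pm1}(q)\pmod{\mathfrak p}.
$$
The reduction of $Q$ has order $3^{j+1}$, and $\nu(q)\in Q+3E(\Q)$. Hence $\nu(q)=\pm3\iota(q)$ does not reduce to $0_E$. It follows that $xyz\not\equiv0\pmod p$ at $q$, and then also at $q'$.

The rational number $(x/z)(q')\big/(x/z)(q)$ is therefore a $p$-adic unit congruent to $\omega^{\pm1}$ modulo $\mathfrak p$. Its image in $\F_p^\times$ has order $3$. Since $9\nmid p-1$, that image is not a cube.
\end{proof}

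\section{Applications}\label{SecApplications}

\begin{proof}[Proof of Theorem \ref{ThmIntro}]
Embed $k$ in $\C$ and let $E$ be the projective closure of $C$. Suppose that $\Sigma\subseteq C(k)^r$ is an infinite set on which a relation $\sum_jc_jP(q_j)^n=0$ holds. By Faltings' theorem, its Zariski closure in $E^r$ contains a positive-dimensional coset through some point $(q_j)\in\Sigma$. A non-zero tangent vector to this coset gives affine maps $h_j$, not all constant, with
\begin{equation}\label{EqCurve}
h_j(0)=q_j,\qquad \sum_jc_j(P\circ h_j)^n=0.
\end{equation}

Apply this to the pairs $q_0\ne q_1$ in $C(k)$ with $P(q_0)^n=P(q_1)^n$. If there were infinitely many, \eqref{EqCurve} and Lemma \ref{LemmaPoles} would give $h_0=h_1$, although $h_0(0)\ne h_1(0)$. Removing the finitely many points that occur in such pairs gives an open set $U$ as required. From now on, $U$ is any such open set.

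(i) Let $\Sigma$ be the set of $(q_0,q_1,q_2,q_3)\in U(k)^4$ with $f_\gamma(q_0,q_1)=f_\gamma(q_2,q_3)$ and $(q_0,q_1)\ne(q_2,q_3)$. Since $\gamma\ne0$ and $P^n$ is injective on $U(k)$, its elements satisfy both $q_0\ne q_2$ and $q_1\ne q_3$. If $\Sigma$ were infinite, \eqref{EqCurve} would contradict Theorem \ref{ThmFunctional}. So $\Sigma$ is finite.

(ii) For $\gamma=0,1,-1$ use the identities
$$
f_0(q,q')=f_0(q,q''),\qquad f_1(q,q')=f_1(q',q),\qquad f_{-1}(q,q)=f_{-1}(q',q').
$$
In the remaining cases $n\le2$, $w\in\{4,6\}$ and $\mu_w\subseteq k$. Let $\rho$ be a primitive cube root of unity if $(n,w)=(1,6)$, and let $\rho=-1$ otherwise. The function $\Delta(q)=P(q)^n-P([\rho]q)^n$ is a constant multiple of $y$ if $(n,w)=(1,4)$, of $x$ if $(n,w)=(1,6)$, and of $xy$ if $n=2$. Thus $\Delta([u]q)=u^{-d}\Delta(q)$ for $u\in\mu_w$, with $d=3,2,5$ respectively. In each case there is $u\in\mu_w$ with $u^{-d}=\pm\gamma$. According to the sign,
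$$
f_\gamma([u]q,[\rho]q)=f_\gamma([\rho u]q,q)\qquad\text{or}\qquad f_\gamma([u]q,q)=f_\gamma([\rho u]q,[\rho]q).
$$
For all but finitely many $q\in C(k)$, the two arguments are distinct points of $U(k)\times U(k)$ outside any given finite set.

(iii) Suppose that $f_\gamma(q_0,q_1)=f_\gamma(q_2,q_3)$ for two distinct points of $U(k)\times U(k)$. Then $P(q_1)^n\ne P(q_3)^n$, since otherwise $q_1=q_3$ and $q_0=q_2$. So $\gamma$ is a value of the regular function
$$
\frac{P(q_0)^n-P(q_2)^n}{P(q_3)^n-P(q_1)^n}
$$
at a rational point of the open subset of $U^4\subseteq E^4$ where the denominator is non-zero. Apply Theorem \ref{ThmSparse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLinear}]
For $1\le j\le N$ let $X_j\subseteq X\times X$ be the open set where $x_j(q)\ne x_j(q')$. It is quasi-finite over an abelian variety. If $\sum a_ix_i$ is not injective on $X(k)$, then for some $j$ and some $(q,q')\in X_j(k)$ we have
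$$
a_j=-\sum_{i\ne j}a_i\,\frac{x_i(q)-x_i(q')}{x_j(q)-x_j(q')}.
$$
The right side belongs to a fixed finite-dimensional space of regular functions on $X_j$. By Theorem \ref{ThmSparse}, each of the $O(B^{N-1})$ choices of $(a_i)_{i\ne j}$ leaves $O(B^\epsilon)$ possibilities for $a_j$, with a uniform constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmExplicit}]
The curve $C_0$ is the part $z=1$ of the cubic $D$ of Section \ref{SecCubic}, and $C_0(\Q)=D(\Q)$. This set is infinite by Lemma \ref{LemmaRank} and \eqref{EqTorsor}. By Theorem \ref{ThmCubes}, $x$ is non-zero and injective modulo cubes on it. For $q\in C_0(\Q)$ and $u\in\Q^\times$, the number $x(q)u^3$ therefore determines $q$, and then $u$. Both $x:C_0(\Q)\to\Q^\times$ and the map $\Q\to\Q^\times$ given by $t\mapsto t^3+2$ are injective. Substituting them for $u$ gives the two injections.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropBL}]
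Under the assumed conjecture, Bresciani \cite[Theorem A]{Bresciani} proves the following. Let $\mathscr X\to\Pro^1_k$ be a morphism of finite type with no rational section, such that every subvariety of its geometric generic fibre is of general type. Then $\mathscr X(k)\to\Pro^1(k)$ is not surjective.

Let $\mathscr X_0\subseteq\mathbb G_m\times\Pro^3$, with $\gamma$ the coordinate on $\mathbb G_m$, be defined by
$$
x_0^n+\gamma x_1^n=x_2^n+\gamma x_3^n,\qquad (x_0^n-x_2^n)(x_0^n+\gamma x_1^n)(x_0^n-\gamma x_3^n)\ne0.
$$
Its geometric generic fibre is the Fermat surface of degree $n$ with the $3n^2$ standard lines removed. This surface is of general type. By Hayman's theorem \cite{Hayman}, for $n\ge9$ every non-constant holomorphic map from $\C$ to the Fermat surface has image in a standard line. So every other curve on it has geometric genus at least $2$.

A rational section of $\mathscr X_0$ would give, on putting $\gamma=u^n$, a map $u\mapsto(x_0:ux_1:x_2:ux_3)$ to the Fermat surface whose image is not contained in those lines. This map must be constant. As the $x_i$ are functions of $u^n$, that forces $x_0=x_2=0$ or $x_1=x_3=0$, and both are excluded.

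Let $G\subseteq k^\times$ be a finite set containing $\pm1$. Let $\mathscr X$ be the disjoint union of $\mathscr X_0$ and the covers $\Pro^1\to\Pro^1$, $u\mapsto cu^n$, for $c\in G$. Bresciani's theorem gives $\gamma\in k^\times- G\,k^{\times n}$ over which $\mathscr X_0$ has no rational point. So for every solution of $x_0^n+\gamma x_1^n=x_2^n+\gamma x_3^n$ in $k$, one of the three factors above vanishes. If the first vanishes, then $x_0=x_2$ and $x_1=x_3$. If the second or third vanishes, then all $x_i$ are zero, since $\pm\gamma$ are not $n$-th powers. Hence $x_1^n+\gamma x_2^n$ is injective on $k\times k$. As $G$ is arbitrary, infinitely many classes $\gamma$ occur.
\end{proof}

\end{document}
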